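\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\lk}{lk}
\newcommand{\Con}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\dtw}{\underline{d}}
\newcommand{\plat}[1]{\langle #1 \rangle}

\title[Singular crossings and the Conway knots]{Singular crossings, cyclic covers, and the concordance classes of the Conway knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

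\begin{abstract}
The Conway knot was recently shown to have infinite order in the smooth concordance group. Golla and Pinz{\'o}n-Caicedo conjectured that the same holds for every nontrivial generalized Conway knot $C_{r,n}$, and Donatone, Kegel, Lewark, and Tru{\"o}l asked whether the Conway knot generates a direct summand. We prove the conjecture and answer the question affirmatively. We also show that for each $r \geq 2$, the knots $C_{r,1}, C_{r,2}, \ldots$ are linearly independent. The proofs come from an explicit model for the lift of a singular crossing to the cyclic branched covers. In every cover of large degree, this lift contains the Borromean rings.
\end{abstract}

\maketitle

\section{Introduction}

Knots with Alexander polynomial $1$ are a basic test of the difference between smooth and topological $4$-manifolds. By Freedman's work \cite{FQ} they bound locally flat disks in the $4$-ball, so their classes in the smooth concordance group $\Con$ can only be detected by tools such as gauge theory, Heegaard Floer homology, and Khovanov homology. One of the oldest methods, developed by Cochran--Gompf \cite{CochranGompf}, turns crossing changes into definite cobordisms between branched covers and then applies Donaldson's theorem.

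The Conway knot resisted all of these tools for a long time. It has Alexander polynomial $1$, and it is a mutant of the Kinoshita--Terasaka knot, which is ribbon. The two knots are the first members $C_{2,1}$ and $KT_{2,1}$ of two families $C_{r,n}$ and $KT_{r,n}$ with the same properties \cite{KT,OSzMutation}. The definitions are recalled in Section~\ref{sec:Knots}. Up to mirroring, the nontrivial members are those with $r \geq 2$ and $n \geq 1$.

Piccirillo \cite{Piccirillo} proved that $C_{2,1}$ is not slice. In 2026, Donatone--Kegel--Lewark--Tru{\"o}l \cite{DKLT} showed that it has infinite order in $\Con$, using Rasmussen's invariant and satellite operations. Golla--Pinz{\'o}n-Caicedo \cite{GP} independently proved that every $C_{2,n}$ has infinite order, by showing that the correction term of the $4$-fold branched cover $\Sigma_4(C_{2,n})$ is nonzero. All three arguments rely on computer calculations for particular knots. Two problems were left open. The first is the conjecture in \cite{GP} that the knots $C_{r,n}$ with larger $r$ have infinite order as well. The second is whether $C_{2,1}$ generates a direct summand of $\Con$; see \cite[Question 5]{DKLT} and the discussion in \cite{GP}.

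Our approach resembles, in outline, Manion's study of singular crossings in bordered knot Floer homology \cite{Manion}. He treats a singular crossing as an object in its own right, computes and simplifies a local model on few strands by hand, and then passes to a global object by adding external strands. We do the same with the singular knot lying between $C_{r,1}$ and the unknot, working in branched covers; the bimodules of \cite{Manion} themselves will not be needed. Our global object is the lift $L_q$ of the crossing circle to the $q$-fold cover, which also appears in \cite{GP} for $r=2$ and $q=4$. Our local object is a three-component sublink. Its linking numbers vanish, and it is detected by a higher-order operation, the triple Massey product.

\begin{theorem}\label{thm:Borromean}
Let $r \geq 2$. For every $q \geq 2$, the manifold $\Sigma_q(C_{r,n})$ is obtained by $-1/n$ surgery on each component of a $q$-component link $L_q \subset S^3$ with vanishing linking numbers. The link $L_q$ contains a split union of $\lfloor q/4r \rfloor$ copies of the Borromean rings.
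\end{theorem}

The remaining components of $L_q$ contribute a definite cobordism, and Donaldson's theorem gives our next result. Call a knot \emph{rationally slice} if it bounds a smooth disk in some rational homology ball.

\begin{theorem}\label{thm:Order}
No nonempty connected sum of knots $C_{r_i,n_i}$ with $r_i \geq 2$ and $n_i \geq 1$ is rationally slice. In particular, every nontrivial generalized Conway knot has infinite order in $\Con$. Moreover, for $r \geq 2$ and $n \geq 1$ we have
\[
d(\Sigma_q(C_{r,n})) \geq 2 \lfloor q/4r \rfloor .
\]
\end{theorem}

This proves the conjecture of \cite{GP}. The inequality also confirms the expectation stated there that some cover of degree $2^k$ has nonzero correction term. The proof is by hand, even for the Conway knot itself.

Golla--Pinz{\'o}n-Caicedo also raise the possibility that the knots $C_{r,n}$ generate a subgroup of infinite rank. Using the instanton invariants of Nozaki--Sato--Taniguchi \cite{NST}, we show that each value of $r$ already gives one.

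\begin{theorem}\label{thm:Independent}
For each $r \geq 2$, the knots $C_{r,n}$ with $n \geq 1$ are linearly independent in $\Con$, and even modulo rationally slice knots.
\end{theorem}

Finally, the same model gives an upper bound in the $4$-fold cover when $r=2$. Together with the nonvanishing result of \cite{GP}, it settles the second problem.

\begin{theorem}\label{thm:Summand}
For all $n \geq 1$ we have $d(\Sigma_4(C_{2,n})) = 2$. There is a homomorphism $\varphi \colon \Con \to \Z$ with $\varphi(C_{2,n}) = 1$ for all $n \geq 1$. Thus each $C_{2,n}$, and in particular the Conway knot, generates a direct summand of $\Con$ isomorphic to $\Z$.
\end{theorem}

The nonvanishing result of \cite{GP} rests on a computer calculation. It is used only in Theorem~\ref{thm:Summand}.

\subsection*{Further directions}

We do not know whether the whole two-parameter family is linearly independent, or whether $C_{r,n}$ generates a summand when $r>2$. Both questions call for upper bounds on the invariants of large covers, to complement the lower bound of Theorem~\ref{thm:Order}. In particular, it would be interesting to determine the growth rate of $d(\Sigma_q(C_{r,n}))$ in $q$.

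Gorsky--Lidman--Liu--Moore \cite{GLLM} relate triple linking numbers to correction terms for more general links than the Borromean rings. Their results might allow our method to be applied to other knots with Alexander polynomial $1$, for which the local link cannot be identified exactly.

\subsection*{Organization}

Section~\ref{sec:Background} collects the background we need. In Section~\ref{sec:Knots}, we define the knots $C_{r,n}$ and describe the singular crossing in terms of a billiard path. In Section~\ref{sec:Local}, we compute the local link. In Section~\ref{sec:Global}, we pass to the global link and prove Theorems~\ref{thm:Borromean}, \ref{thm:Order}, and~\ref{thm:Independent}. Theorem~\ref{thm:Summand} is proved in Section~\ref{sec:Fourfold}.

\section{Definite cobordisms and branched covers}\label{sec:Background}

\begin{convention}
Manifolds are smooth, compact, and oriented unless they are visibly noncompact. A cobordism from $Y$ to $Y'$ has boundary $-Y \sqcup Y'$. The Poincar{\'e} sphere $\Sigma(2,3,5)$ is oriented as the boundary of the negative definite $E_8$ plumbing. With this orientation, it is the result of $-1$ surgery on each component of the Borromean rings.
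\end{convention}

\subsection{Links with vanishing linking numbers}

Let $L \subset S^3$ be a $q$-component link whose pairwise linking numbers vanish. For $\bfn \in \Z_{\geq 0}^q$, let $Y(\bfn)$ be the homology sphere obtained by $-1/n_i$ surgery on the $i^{th}$ component for all $i$. When $n_i = 0$, this component is simply deleted.

\begin{lemma}\label{lem:Cobordism}
If $m_i \leq n_i$ for all $i$, there is a negative definite cobordism from $Y(\bfm)$ to $Y(\bfn)$ with $H_1 = 0$. If $m_i < n_i$ for all $i$, it is simply connected.
\end{lemma}

\begin{proof}
Surgery with coefficient $-1/n$ on a knot is equivalent to $-1$ surgery on $n$ parallel Seifert longitudes. So we attach $-1$-framed $2$-handles to $Y(\bfm)$ along $n_i - m_i$ copies of the longitude $\lambda_i$. The longitudes are null-homologous in the exterior of $L$, so the intersection form is minus the identity. In the second case, the fundamental group is the quotient of $\pi_1(S^3 \setminus L)$ by all $\lambda_i$ and all $\mu_i \lambda_i^{-m_i}$, where $\mu_i$ is the meridian. This quotient is trivial.
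\end{proof}

\subsection{Branched covers}\label{sec:Covers}

We have $\Sigma_q(K \# K') = \Sigma_q(K) \# \Sigma_q(K')$, and mirroring $K$ reverses the orientation of $\Sigma_q(K)$. Suppose that $q$ is a power of a prime $q_0$ and that $K$ bounds a disk in a $\Z/q_0$-homology ball. Then $\Sigma_q(K)$ bounds a $\Z/q_0$-homology ball, namely the branched cover of that ball \cite{CassonGordon}. In particular, if $K$ is rationally slice, then $\Sigma_q(K)$ bounds a rational homology ball for every sufficiently large prime $q$.

\subsection{Correction terms}\label{sec:Correction}

The correction term $d(Y,\mathfrak{t})$ of Ozsv{\'a}th--Szab{\'o} \cite{OSzAbs} is additive under connected sums, changes sign with the orientation, and is invariant under $\mathrm{spin}^c$ rational homology cobordism. If $(Y,\mathfrak{t})$ bounds $(W,\mathfrak{s})$, then
\begin{equation}\label{eq:Rho}
d(Y,\mathfrak{t}) \equiv \tfrac{1}{4}\big(c_1(\mathfrak{s})^2 - \sigma(W)\big) \pmod 2 .
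\end{equation}
For integer homology spheres, $d$ is an even integer, and $d(Y) \leq d(Y')$ whenever there is a negative definite cobordism from $Y$ to $Y'$. We have $d(\Sigma(2,3,5)) = 2$.

Behrens--Golla \cite{BG} extend $d$ to an additive invariant $\dtw(Y,\mathfrak{t})$ of all $3$-manifolds with torsion $\mathrm{spin}^c$ structures. It satisfies $\dtw(T^3) = \frac12$. They prove that if $(Z,\mathfrak{s})$ is negative semidefinite with connected boundary $(Y,\mathfrak{t})$, and $\mathfrak{t}$ is torsion, then
\begin{equation}\label{eq:BG}
c_1(\mathfrak{s})^2 + b_2^-(Z) \leq 4 \dtw(Y,\mathfrak{t}) + 2 b_1(Y).
\end{equation}

\subsection{An instanton invariant}\label{sec:Instanton}

For an integer homology sphere $Y$, put $\rho(Y) := r_0(-Y) \in (0,\infty]$, where $r_0$ is the invariant of \cite{NST}. We use the following results of that paper.
\begin{itemize}
\item If $W$ is a negative definite cobordism from $Y$ to $Y'$ with $b_1(W)=0$, then $\rho(Y') \leq \rho(Y)$. The inequality is strict if $W$ is simply connected and $\rho(Y) < \infty$.
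\item We have $\rho(Y \# Y') \geq \min\{\rho(Y), \rho(Y')\}$.
\item We have $\rho(S^3) = \infty$ and $\rho(\Sigma(2,3,5)) = \frac{1}{120}$.
\end{itemize}
By the first item, $\rho$ is invariant under rational homology cobordism.

\subsection{Plats}

We read braid words from left to right and write $A_{j,j+1} := \sigma_j^2$. Let $w \mapsto \overline{w}$ be the automorphism of the braid group sending each $\sigma_j$ to $\sigma_j^{-1}$. For a braid $w$ on an even number of strands, $\plat{w}$ denotes its plat closure, in which the positions $(1,2), (3,4), \ldots$ are capped off at both ends.

Let $\psi$ be the automorphism of the four-strand braid group with $\psi(\sigma_j) = \sigma_{4-j}$. For a four-strand braid $w$, let $T(w)$ be the rational tangle obtained by capping off its initial end only.

\begin{lemma}\label{lem:Flip}
Up to isotopy fixing the endpoints, $T(\psi(w)) = T(w)$ and $T(w\sigma_1^m) = T(w\sigma_3^m)$. The corresponding statements hold when the terminal end is capped off instead.
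\end{lemma}

\begin{proof}
The tangle $T(\psi(w))$ is obtained from $T(w)$ by a mutation, namely the half-turn about the direction of the braid. Rational tangles are invariant under mutation, so the first equality holds. Applying it twice gives $T(w\sigma_1^m) = T(\psi(w)\sigma_3^m) = T(w\sigma_3^m)$.
\end{proof}

\section{The generalized Conway knots}\label{sec:Knots}

\subsection{Definitions}

Draw four vertical twist columns with
\[
r+1, \quad -r, \quad -r-1, \quad r
\]
half twists, from left to right. Join their bottom ends as in a four-column pretzel link. Join the top ends of the first two columns as in a two-column pretzel link, and do the same for the last two columns. The result is a connected sum of two unknots, which we call $U$.

The two outer top arcs face each other across the unbounded region. Let $\alpha$ be the short arc joining them. Let $\Theta$ be a small disk containing $\alpha$ and perpendicular to $U$, and put $\gamma := \partial \Theta$. The knot $U$ meets $\Theta$ twice, with opposite signs.

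\begin{definition}[cf.\ \cite{OSzMutation,GP}]
The knot $C_{r,n}$ is obtained from $U$ by inserting $2n$ half twists through $\Theta$, that is, by $-1/n$ surgery on $\gamma$. The knot $KT_{r,n}$ is defined in the same way from the columns $r+1, -r, r, -r-1$.
\end{definition}

Contracting $\alpha$ to a point gives a singular knot whose two resolutions are $U$ and $C_{r,1}$. We refer to $\Theta$ and $\gamma$ as the \emph{crossing disk} and \emph{crossing circle} of this singular crossing.

\subsection{Symmetries}\label{sec:Symmetries}

Let $T_+$ be the part of $U$ formed by the first two columns and their top arcs. Place it in the upper half-space, with its ends at $(\pm 1, 0, 0)$, and swing the other two columns down into the lower half-space. For $KT_{r,n}$, the lower half is then the reflection of $T_+$ in the horizontal plane. For $C_{r,n}$, the two lower columns are interchanged by a further half-turn about the vertical axis. Thus
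\[
U = T_+ \cup \iota(T_+),
\]
where $\iota$ is minus the identity of $\R^3$. In this picture, $\alpha$ runs from the top of $T_+$ through $\infty$ to the bottom of $\iota(T_+)$. The disk $\Theta$ is invariant under $\iota$.

Since $\iota$ reverses orientation, $C_{r,-n}$ is the mirror of $C_{r,n}$. A half-turn of the whole picture about the vertical axis shows that $C_{r,n} = C_{-r-1,n}$.

\begin{remark}
For $r = 0$ or $1$, each pair of columns reduces to a single column, and the two resulting columns cancel. Hence $C_{r,n}$ is the unknot for $-2 \leq r \leq 1$, as well as for $n=0$. These values must of course be excluded from the conjecture of \cite{GP}. From now on we assume $r \geq 2$.
\end{remark}

\subsection{A billiard model}

Let $Q = [0,1]^2$, and let $D$ be its circumscribed disk. Consider the billiard path in $Q$ that starts at the corner $P = (0,0)$ in the direction $(r+1,r)$ and ends when it reaches another corner $P'$. It unfolds to the segment from $(0,0)$ to $(r+1,r)$. Since
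\[
\frac{k}{r+1} < \frac{k}{r} < \frac{k+1}{r+1} \qquad (0<k<r),
\]
the path bounces alternately off the vertical and horizontal sides, and it consists of $2r$ chords. Parametrize it as $p \colon [0,r] \to Q$, so that the $j^{th}$ chord is traversed linearly during $[\frac{j-1}{2}, \frac{j}{2}]$. We need three properties of $p$.
\begin{enumerate}
\item[(B1)] The odd-numbered chords are parallel and pairwise disjoint, and so are the even-numbered chords.
\item[(B2)] The corners $P$ and $P'$ are adjacent. If $R$ is the reflection of $Q$ exchanging them, then $p(r-u) = R\,p(u)$.
\item[(B3)] The first and last chords cross at exactly one point, which is interior to $Q$.
\end{enumerate}
Property (B1) holds because every bounce changes the sign of the slope and the path does not retrace itself. Property (B2) comes from the central symmetry of the unfolded segment, together with the fact that exactly one of $r$ and $r+1$ is odd. For (B3), the two chords are exchanged by $R$. The first chord ends at $(1, \frac{r}{r+1})$, so it crosses both midlines of $Q$ at interior points.

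Close up $T_+$ by an arc below it to obtain the two-column pretzel unknot $U_+$. Let $\alpha_+$ be the arc through $\infty$ joining its outer top arc to its outer bottom arc. Write $X_+$ for the exterior of $U_+$.

\begin{lemma}\label{lem:Half}
There is a homeomorphism $X_+ \cong D \times \R/\Z$ under which the circles $\{z\} \times \R/\Z$ with $z \in \partial D$ are meridians of $U_+$, and $\alpha_+$ is the arc
\[
\{(p(u),u) : 0 \leq u \leq r\}.
\]
The bottom end of $\alpha_+$ corresponds to $u=r$.
\end{lemma}

\begin{proof}
The plane separating the two columns gives a sphere $F$ that contains $\alpha_+$ and cuts $U_+$ into two rational tangles. The slopes of these tangles on the four-pointed sphere $F$ have distance $|(r+1)-r| = 1$ from each other. They have distances $r+1$ and $r$ from the slope of $\alpha_+$.

We may therefore identify $F$ with the double of $Q$ so that the strands of one tangle are parallel to the vertical sides, the strands of the other are parallel to the horizontal sides, and $\alpha_+$ is straight with direction $(r+1, \pm r)$. The reflections of $Q$ and the exchange of the two faces preserve the slopes of both tangles. Using them, we arrange that $\alpha_+$, traversed from its top end, starts at $P$ on the front face and projects to $p$. These data determine $(S^3, U_+, \alpha_+)$ up to homeomorphism, so it suffices to realize them once.

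View $S^3$ as $D \times \R/\Z$ with each circle over $\partial D$ collapsed, and take $U_+ = \partial D$. Choose a continuous function $f$ from $Q$ minus its corners to $[0,\frac12]$, equal to $0$ exactly on the horizontal sides and to $\frac12$ exactly on the vertical sides. Let $F$ be the closure of the union of the graphs of $f$ and $-f$, which we take as the front and back faces. This sphere meets $U_+$ in the four corners.

Each of the four arcs of $U_+$ cobounds a disk with the corresponding edge of $F$. This disk is a component of $D \setminus Q$ times $\{0\}$ or $\{\frac12\}$. The disks for the horizontal edges lie on one side of $F$, and those for the vertical edges lie on the other. So we have realized the data.

The arc $\alpha_+$ lies over $p$. Its last coordinate passes from $0$ to $\frac12$ over each odd chord, and from $\frac12$ to $1$ over each even chord. At the two corners this requires sliding the ends along meridians, which is harmless. By (B1), an isotopy in the last coordinate makes that coordinate equal to $u$.
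\end{proof}

Now move the origin of the plane to $P'$, and call the line through $P$ and $P'$ the \emph{axis}. Extend $p$ to $[0,2r]$ by
\[
p(r+u) := -p(r-u).
\]
By (B2), the second half of $p$ is the image of the first half under a glide reflection along the axis. Let $E$ be the disk obtained from $D \cup (-D)$ by thickening it slightly at the origin.

\begin{proposition}\label{prop:Model}
The exterior of $U$ is homeomorphic to $E \times \R/\Z$, with the circles $\{\pm P\} \times \R/\Z$ as meridians. Under this homeomorphism, $\Theta$ consists of meridian disks bounded by these two circles, joined by the band
\[
\{(p(u), u+s) : 0 \leq u \leq 2r,\ |s| \leq \varepsilon\}
\]
for a small $\varepsilon>0$.
\end{proposition}

\begin{proof}
The exterior of $U$ is $X_+ \cup \iota(X_+)$. The two pieces meet in a meridional annulus containing the bottom end of $\alpha_+$. On this annulus, $\iota$ is an orientation-preserving involution that exchanges the boundary circles and fixes the end of $\alpha_+$. Any two such involutions are conjugate by a homeomorphism isotopic to the identity relative to that point. The map $(z,t) \mapsto (-z,-t)$ induces such an involution on the annulus separating the two halves of $E \times \R/\Z$.

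Hence the homeomorphism of Lemma~\ref{lem:Half} extends to one that takes $\iota$ to this map, and $\alpha$ to the core of the stated band. The stated band and the band of $\Theta$ are both invariant under the orientation-reversing involution. Whatever twisting distinguishes them on the first half is therefore cancelled on the second half.
\end{proof}

Because of the symmetry $\iota$, we may take this homeomorphism to preserve orientation.

\subsection{Lifts of the crossing circle}

The infinite cyclic cover of the exterior of $U$ is $E \times \R \subset \R^3$. We think of the last coordinate $t$ as time. For $s \in \R$, let
\[
\tau_s := \{(p(u), u+s) : 0 \leq u \leq 2r\}.
\]
By Proposition~\ref{prop:Model}, the lifts of $\gamma$ are closed curves $\gamma_i$, for $i \in \Z$. The curve $\gamma_i$ consists of $\tau_{i+\varepsilon}$ and $\tau_{i+1-\varepsilon}$, joined by a segment in $\{P\} \times \R$ and a segment in $\{-P\} \times \R$. In particular,
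\begin{equation}\label{eq:Slab}
\gamma_i \subset E \times (i,\ i+1+2r).
\end{equation}

\begin{lemma}\label{lem:Linking}
For $i \neq j$, we have $\lk(\gamma_i,\gamma_j) = 0$.
\end{lemma}

\begin{proof}
The map $(z,t) \mapsto (-z,\ 2r+i+j+1-t)$ reverses the orientation of $\R^3$ and exchanges $\gamma_i$ with $\gamma_j$. It covers $\iota$, so it preserves the orientations of both curves or reverses both. Thus $\lk(\gamma_i,\gamma_j) = -\lk(\gamma_i,\gamma_j)$.
\end{proof}

\section{The local link for a singular crossing}\label{sec:Local}

\subsection{Definitions}

\begin{definition}
The \emph{local link} is $L_{\mathrm{loc}} := \gamma_{-r} \cup \gamma_0 \cup \gamma_{r-1} \subset \R^3$.
\end{definition}

We will present $L_{\mathrm{loc}}$ as a plat. Let $p_0 \colon \R \to \R^2$ agree with $p$ on $[0,r]$, and let it move along the axis at unit speed, outside $Q$, at all other times. Given \emph{delays} $s_1 < \cdots < s_m$, consider $m$ particles, the $j^{th}$ of which is at $p_0(t-s_j)$ at time $t$. The particles arrive along the axis in single file, follow the billiard path, and leave in the same order. If they never collide, they trace out a pure braid $\beta(s_1,\ldots,s_m)$.

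A collision occurs only when some $s_j - s_i$ is the time between the two passages through a double point of $p_0$. By (B1), no such time is an integer. Hence the braid is defined when the delays are distinct and close to integers, and it is unchanged by small perturbations that keep the delays distinct. Put
\[
\beta := \beta(-r+\varepsilon,\ 1-r-\varepsilon,\ \varepsilon,\ 1-\varepsilon,\ r-1+\varepsilon,\ r-\varepsilon).
\]

\begin{lemma}\label{lem:Plat}
The link $L_{\mathrm{loc}}$ is isotopic to $\plat{\beta \overline{\beta}}$.
\end{lemma}

\begin{proof}
The six delays are the indices of the six arcs $\tau_s$ in $L_{\mathrm{loc}}$. The tangent line to $D$ at the origin, times $\R$, is a plane meeting the link only in the six points $(0,r+s)$. Cut along this plane. Translate the half containing $-Q$ a long way along the axis and by the same amount in time, and reconnect the arcs by straight segments. This is an isotopy, after which all six particles leave the first square before any of them enters the second.

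Next, push the three segments over $P$ outward along the axis and backward in time, turning them into caps. Treat the three segments at the other end in the same way, forward in time. We now have a plat. The first square contributes $\beta$. The second contributes the image of $\beta$ under a glide reflection along the axis, which is $\overline{\beta}$.
\end{proof}

\subsection{Computing the braid}

Only a small part of $\beta$ needs to be known explicitly.

\begin{lemma}\label{lem:Word}
There are $k \in \Z$, $e \in \{\pm 1\}$, and a pure braid $v$ on strands $4,5,6$ such that
\[
\beta = A_{12}^{k}\, A_{23}^{e}\, A_{34}^{k}\, A_{35}^{e}\, v .
\]
Here $A_{35}$ is the full twist about one of the two simple arcs from position $3$ to position $5$ that pass directly beside position $4$.
\end{lemma}

\begin{proof}
Up to $\varepsilon$, particles $1,\ldots,6$ enter $Q$ at the times $-r,\ 1-r,\ 0,\ 1,\ r-1,\ r$, and each stays for time $r$. During each half unit of time, the particles in $Q$ travel along disjoint parallel chords, by (B1). So we may let them make these moves one at a time, in any order. The only exception is that for $r=2$, particles $4$ and $5$ travel along the same chords. In that case we always move $4$ first and leave it slightly ahead of $5$.

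Particle $1$ leaves $Q$ before $3$ enters, particle $2$ leaves before $4$ enters, and particle $3$ leaves before $6$ enters. During $[0,1]$, order the moves so that the first move of $3$ is immediately followed by the last move of $2$. During $[r-1,r]$, order them so that the first move of $5$ is immediately followed by the last move of $3$.

Consider the modified motion in which the two moves of each of these pairs are made in the opposite order. It has two distinguished moments.
\begin{itemize}
\item At the first, $2$ has just reached $P'$, $3$ is at $P$, and there is no other particle in $Q$.
\item At the second, $3$ has just reached $P'$, $5$ is at $P$, and the only other particle in $Q$ is $4$.
\end{itemize}
At the second moment, we identify the configuration with the standard one by moving $4$ within $Q$ to the midpoint of $PP'$.

Before the first moment, only $1$ and $2$ visit $Q$. Between the two moments, only $3$ and $4$ move in $Q$. After the second moment, only $4$, $5$, and $6$ do. The modified braid is therefore $A_{12}^k A_{34}^l v$ for some $k$, $l$, and $v$.

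It remains to restore the original order of the moves. In each pair, one particle runs along the first chord and the other along the last chord. By (B3), the square of configurations of two such particles contains exactly one collision. So the two orders differ by a full twist about the arc that goes from $P'$ along the last chord to the crossing point, and then along the first chord to $P$. The twist is inserted at the distinguished moment, and its sign $e$ is the same for both pairs.

At the first moment this twist is $A_{23}^e$. At the second moment, the arc is embedded in $D$, has its ends on $\partial D$, and misses particle $4$, which is the only particle in the interior of $D$. There are two isotopy classes of such arcs, so the twist is $A_{35}^e$ as in the statement.

Finally, $k$ is the linking number of strands $1$ and $2$, and $l$ is that of strands $3$ and $4$. These two pairs of strands differ by a translation in time, so $k=l$.
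\end{proof}

\subsection{A symmetry of the braid}

Let $\beta_0 := A_{34}^k A_{35}^e v$, regarded as a braid on the four strands $3,4,5,6$.

\begin{lemma}\label{lem:Symmetry}
We have $\overline{\beta_0} = \psi(\beta_0^{-1})$.
\end{lemma}

\begin{proof}
The braid $\beta_0$ is obtained from $\beta$ by forgetting the first two strands, so
\[
\beta_0 = \beta(\varepsilon,\ 1-\varepsilon,\ r-1+\varepsilon,\ r-\varepsilon).
\]
By (B2), the map $(z,t) \mapsto (Rz, 2r-t)$ takes the strand with delay $s$ to the strand with delay $r-s$. It therefore preserves this braid. The reflection $R$ acts on the four-strand braid group by $w \mapsto \psi(\overline{w})$, and reversing time inverts a braid. Thus $\beta_0^{-1} = \psi(\overline{\beta_0})$.
\end{proof}

\subsection{Simplifying the local link}

\begin{theorem}\label{thm:Local}
For every $r \geq 2$, the local link $L_{\mathrm{loc}}$ is the Borromean rings.
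\end{theorem}

\begin{proof}
Write $a = A_{12}$, $b = A_{23}^e$, $c = A_{34}$, and $x = A_{35}^e$. Then $\beta = a^k b \beta_0$ and $\beta_0 = c^k x v$. We claim that
\begin{align*}
L_{\mathrm{loc}} &= \plat{a^k\, b\, \beta_0\, a^{-k}\, b^{-1}\, \overline{\beta_0}} \\
&= \plat{a^k\, b\, \beta_0\, a^{-k}\, b^{-1}\, \beta_0^{-1}} \\
&= \plat{a^k\, b\, c^k\, x\, a^{-k}\, b^{-1}\, x^{-1}\, c^{-k}} \\
&= \plat{b\, c^k\, a^{-k}\, x\, b^{-1}\, x^{-1}} \\
&= \plat{b\, x\, b^{-1}\, x^{-1}} .
\end{align*}
The first line is Lemma~\ref{lem:Plat}. The second follows from Lemmas~\ref{lem:Symmetry} and~\ref{lem:Flip}, applied to strands $3,\ldots,6$ at the terminal end. The third holds because $v$ commutes with $a$ and $b$. For the fourth, we absorb the outer powers of $a$ and $c$ into the caps and commute $a^{-k}$ past $x$. The fifth is Lemma~\ref{lem:Flip} for strands $1,\ldots,4$ at the initial end, which gives $T(bc^ka^{-k}) = T(b)$.

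Strands $1$, $4$, and $6$ take no part in the last braid. The arc defining $x$ passes on one side of position $4$, so we can push all three strands to the other side. They then become the closing arcs of a closed braid on the strands $2,3,5$. Hence $L_{\mathrm{loc}}$ is the closure of the three-strand braid $\sigma_1^{2e}\sigma_2^{2e}\sigma_1^{-2e}\sigma_2^{-2e}$.

Using the relation $\sigma_1\sigma_2^m\sigma_1^{-1} = \sigma_2^{-1}\sigma_1^m\sigma_2$ twice, we get
\[
\sigma_1^2\sigma_2^2\sigma_1^{-2}\sigma_2^{-2}
= \sigma_1\sigma_2^{-1}\sigma_1 \,(\sigma_1\sigma_2\sigma_1^{-1})\, \sigma_2^{-2}
= (\sigma_1\sigma_2^{-1})^3 .
\]
The closure of this braid is the Borromean rings. The case $e=-1$ gives the mirror image, which is the same link.
\end{proof}

\begin{remark}
For $KT_{r,n}$, the second half of the picture is a reflection of the first. The same argument then gives the plat $\plat{\beta\beta^{-1}}$, which is an unlink. This is the step at which the proof distinguishes the two mutants.
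\end{remark}

\section{The global link for a singular crossing}\label{sec:Global}

\subsection{Definition}

The $q$-fold cover of $S^3$ branched over $U$ is again $S^3$. It is the union of $E \times \R/q\Z$ and a solid torus.

\begin{definition}
Let $\Theta_q \subset S^3$ be the preimage of the crossing disk in this cover. The \emph{global link} is $L_q := \partial\Theta_q$.
\end{definition}

The surface $\Theta_q$ consists of two disks, bounded by $\{\pm P\} \times \R/q\Z$, and $q$ bands with cores $\tau_0, \ldots, \tau_{q-1}$. The components of $L_q$ are the images of $\gamma_0, \ldots, \gamma_{q-1}$.

\begin{proof}[Proof of Theorem~\ref{thm:Borromean}]
The linking number of the images of $\gamma_i$ and $\gamma_j$ is $\sum_{m \in \Z} \lk(\gamma_i, \gamma_{j+mq})$. It vanishes by Lemma~\ref{lem:Linking}. Since $\Theta_q$ is a Seifert surface for $L_q$, it follows that $\Theta_q$ induces the zero framing on each component. Thus the zero framing of $\gamma$ lifts to the zero framing of $L_q$, and $-1/n$ surgery on $\gamma$ lifts to $-1/n$ surgery on every component.

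By \eqref{eq:Slab}, the local link lies in $E \times (-r,3r)$. Its translates in time by $0, 4r, 8r, \ldots$ are also unions of curves $\gamma_i$. The first $\lfloor q/4r \rfloor$ of them lie in disjoint balls of $E \times \R/q\Z$. By Theorem~\ref{thm:Local}, each is a copy of the Borromean rings.
\end{proof}

In the same way, Lemma~\ref{lem:Linking} shows that the infinite cyclic cover of the exterior of $C_{r,n}$ is acyclic. This recovers the fact that its Alexander polynomial is $1$.

\subsection{Adding the external components}

Write $Y_n := \Sigma_q(C_{r,n})$. These manifolds are integer homology spheres, and $Y_0 = S^3$. Applying Lemma~\ref{lem:Cobordism} to $L_q$ gives the following statement.

\begin{corollary}\label{cor:Cobordisms}
For $n \geq 1$, there is a negative definite cobordism with $H_1=0$ from the connected sum of $\lfloor q/4r \rfloor$ copies of $\Sigma(2,3,5)$ to $Y_n$. For $0 \leq m<n$, there is a simply connected negative definite cobordism from $Y_m$ to $Y_n$.
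\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:Order}]
The inequality for $d$ follows from Corollary~\ref{cor:Cobordisms} and Section~\ref{sec:Correction}.

Suppose that a nonempty sum $K = \#_i\, C_{r_i,n_i}$ is rationally slice. By Section~\ref{sec:Covers}, there is a prime $q \geq 4\max_i r_i$ such that $\Sigma_q(K)$ bounds a rational homology ball. Cap off the Poincar{\'e} spheres in Corollary~\ref{cor:Cobordisms} with $E_8$ plumbings, and take a boundary connected sum over $i$. This gives a negative definite manifold with boundary $\Sigma_q(K)$ whose intersection form has $-E_8$ as an orthogonal summand.

Gluing on the rational homology ball produces a closed manifold with the same form, since $\Sigma_q(K)$ is an integer homology sphere. The form is not diagonalizable, which contradicts Donaldson's theorem \cite{Donaldson}. The remaining nontrivial values of $(r,n)$ are covered by the symmetries of Section~\ref{sec:Symmetries}.
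\end{proof}

\subsection{Linear independence}

We use the criterion of \cite{NST}, whose short proof we include.

\begin{proof}[Proof of Theorem~\ref{thm:Independent}]
Suppose that $\sum_{n=1}^N a_n C_{r,n}$ is rationally slice, with $a_N \neq 0$. After changing all signs, we may assume that $a_N<0$. Choose a prime $q \geq 4r$ for which the $q$-fold branched cover of this knot bounds a rational homology ball.

By Corollary~\ref{cor:Cobordisms} and Lemma~\ref{lem:Cobordism}, there is a negative definite cobordism from a single copy of $\Sigma(2,3,5)$ to $Y_1$. The simply connected cobordisms from $Y_n$ to $Y_{n+1}$ then give
\[
\tfrac{1}{120} \geq \rho(Y_1) > \rho(Y_2) > \cdots .
\]
The cobordism from $S^3$ to $Y_n$ is also a cobordism from $-Y_n$ to $S^3$, so $\rho(-Y_n) = \infty$ for all $n$.

The assumed relation says that $Y_N$ is rationally homology cobordant to a connected sum of copies of $-Y_N$ and of $\pm Y_n$ with $n<N$. On each of these summands, and on $S^3$, the value of $\rho$ is greater than $\rho(Y_N)$. The connected sum inequality gives $\rho(Y_N) > \rho(Y_N)$, a contradiction.
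\end{proof}

\section{The fourfold cover}\label{sec:Fourfold}

In this section $r=2$. We bound $d(\Sigma_4(C_{2,n}))$ from above by showing that the surface $\Theta_4$ is very close to being standard.

\subsection{Changing a surgery curve by a torus}

The following lemma is an application of \eqref{eq:BG}.

\begin{lemma}\label{lem:Torus}
Let $J$ and $J'$ be framed knots in a closed $3$-manifold $N$, and suppose that the surgeries on them are integer homology spheres $Y$ and $Y'$. If $J$ and $J'$ cobound a connected oriented surface of genus one in $N \times [0,1]$ over which their framings extend, then $|d(Y) - d(Y')| \leq 2$.
\end{lemma}

\begin{proof}
Attach $2$-handles to the two ends of $N \times [0,1]$ along $J$ and $J'$. We get a cobordism $W$ from $Y$ to $Y'$ with $H_1(W)=0$, whose intersection form is unimodular of rank $2$. Capping off the surface with the cores of the handles gives a torus $S$ with $S \cdot S = 0$. The cocore of one handle, capped off in the adjacent homology sphere, meets $S$ once.

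It follows that the orthogonal complement of $[S]$ is $\Z[S]$, and that either $0$ or $[S]$ is characteristic. So the exterior of $S$ is spin and has zero intersection form. Drill out two arcs to obtain a manifold $Z$ with connected boundary $-Y \,\#\, Y' \,\#\, T^3$. Applying \eqref{eq:BG} to $Z$ and to $-Z$ gives
\[
0 \leq 4\Big(\pm\big(d(Y')-d(Y)\big) + \tfrac12\Big) + 6 . \qedhere
\]
\end{proof}

\subsection{Simplifying the lifted crossing disk}

\begin{lemma}\label{lem:TwoChanges}
By passing the band $\tau_0$ through the band $\tau_3$ twice, with opposite signs, one can change $\Theta_4$ into a surface whose boundary is the four-component unlink.
\end{lemma}

\begin{proof}
For $r=2$, the billiard path has vertices $(0,0)$, $(1,\frac23)$, $(\frac12,1)$, $(0,\frac23)$, $(1,0)$ in the original coordinates on $Q$. Its only double point is visited at $u = \frac14$ and $u = \frac74$. The extended path $p$ therefore has two double points, one in each square, and the time between the two visits is $\frac32$ for both.

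For a real number $\ell \geq 4$, complete $E \times \R/\ell\Z$ to $S^3$ as before. Let $\Theta(\ell)$ consist of the disks bounded by $\{\pm P\} \times \R/\ell\Z$ and the four bands with cores $\tau_0, \tau_1, \tau_2, \tau_3$. Then $\Theta(4) = \Theta_4$.

The cores $\tau_i$ and $\tau_j$ meet exactly when $i-j \equiv \pm\frac32 \pmod \ell$. As $\ell$ increases from $4$, this happens only at $\ell = \frac92$ and only for $\{i,j\} = \{0,3\}$. At that moment the two bands pass through each other once over each square. The two events are exchanged by the glide reflection, combined with a translation in time. This map reverses the orientation of space and preserves the directions of the cores, so the two signs are opposite.

For large $\ell$, the argument of Lemma~\ref{lem:Plat} presents $\Theta(\ell)$ as two disks joined by bands along the braid $w\overline{w}$, where $w = \beta(0,1,2,3)$. Exchanging the first move of each particle with the last move of its predecessor, as in Lemma~\ref{lem:Word}, gives $w = A_{12}^eA_{23}^eA_{34}^e$. Hence
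\[
w \overline{w} = A_{12}^eA_{23}^eA_{34}^e\,A_{12}^{-e}A_{23}^{-e}A_{34}^{-e}.
\]
The complement of two balls around the disks is $S^2 \times [0,1]$, so only the image of this braid in the mapping class group of the four-pointed sphere matters, apart from twisting of the bands. In that group $A_{12} = A_{34}$, and so $w\overline{w}$ is trivial.

Thus $\Theta(\ell)$ is a standardly embedded planar surface, except that its bands may have full twists. Up to sign, the number of twists in a band is the linking number of the two boundary components running along it. These linking numbers vanish for $\Theta_4$, and two opposite passes between the same pair of bands do not change them. So there are no twists.
\end{proof}

\begin{proposition}\label{prop:Upper}
For all $n$, we have $|d(\Sigma_4(C_{2,n}))| \leq 2$.
\end{proposition}

\begin{proof}
Let $\Theta^0$ be $\Theta_4$ with the band $\tau_0$ removed. By isotopy extension, we may keep $\Theta^0$ fixed during the deformation of Lemma~\ref{lem:TwoChanges} and move only the band $\tau_0$. Surgery with coefficient $-1/n$ on all boundary components gives $\Sigma_4(C_{2,n})$ at the start and $S^3$ at the end.

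Take the closed curve on the surface that runs over the bands $\tau_0$ and $\tau_1$. Push it off the surface and give it the surface framing; call the result $J$. Let $\mu$ be a $0$-framed meridian of $J$, placed on the part of $J$ beside $\tau_1$. Adding the cancelling pair $J \cup \mu$ to the surgery diagram does not change the manifold.

Now slide the band $\tau_0$, with both strands it carries, over $J$. Since it was parallel to $J$, it becomes a band that runs beside $\tau_1$ and through $\mu$. After this slide, all surgery curves other than $J$ form a link $\Lambda$ in a small neighborhood of $\Theta^0$. Making the same slide at the end of the deformation gives the same link $\Lambda$, with the same coefficients, together with a framed knot $J'$. Let $N$ be the result of surgery on $\Lambda$. Then $\Sigma_4(C_{2,n})$ and $S^3$ are obtained from $N$ by surgery on $J$ and $J'$ respectively.

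The deformation is an isotopy of framed knots in $S^3$ from $J$ to $J'$. Its trace is an annulus in $S^3 \times [0,1]$. This annulus misses $\Lambda \times [0,1]$, except that it crosses a neighborhood of $\tau_3 \times [0,1]$ in two meridian disks of opposite signs. Remove these disks and join their boundaries by a tube running along $\tau_3 \times [0,1]$, just outside that neighborhood.

We obtain an oriented genus one surface in $(S^3 \setminus \Lambda) \times [0,1]$ from $J$ to $J'$. The framings extend over it, since $J$ and $J'$ have the same framing coefficient in $S^3$. Lemma~\ref{lem:Torus} now applies.
\end{proof}

\subsection{An integer-valued homomorphism}

For any knot $K$, the cover $\Sigma_4(K)$ is a $\Z/2$-homology sphere, so it has a unique spin structure $\mathfrak{t}_0$. The map $K \mapsto d(\Sigma_4(K),\mathfrak{t}_0)$ is a homomorphism from $\Con$ to $\mathbb{Q}$; see Manolescu--Owens \cite{MO} for double covers and Jabuka \cite{Jabuka} in general.

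As is observed in \cite{GP}, the usual integer-valued multiple of this homomorphism cannot take the value $1$ on the Conway knot. We correct it by a signature, in the spirit of the congruence for double covers in \cite{MO}.

Let $W_K$ be the $4$-fold cyclic cover of $B^4$ branched over a pushed-in Seifert surface for $K$. It is spin, and its signature $\sigma_4(K)$ is the sum of the Levine--Tristram signatures of $K$ at $i$, $-1$, and $-i$ \cite{Kauffman}. In particular, $\sigma_4$ is a homomorphism on $\Con$, and it vanishes on knots with Alexander polynomial $1$.

\begin{definition}
For a knot $K$, let
\[
\varphi(K) := \frac12 \Big( d(\Sigma_4(K),\mathfrak{t}_0) + \frac{\sigma_4(K)}{4} \Big).
\]
\end{definition}

Applying \eqref{eq:Rho} to the spin structure on $W_K$ shows that $\varphi(K)$ is an integer. So $\varphi$ is a homomorphism from $\Con$ to $\Z$.

\begin{proof}[Proof of Theorem~\ref{thm:Summand}]
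Golla--Pinz{\'o}n-Caicedo \cite{GP} prove that $d(\Sigma_4(C_{2,1})) \neq 0$. By Corollary~\ref{cor:Cobordisms} and Proposition~\ref{prop:Upper}, for $n \geq 1$ we have
\[
0 \leq d(\Sigma_4(C_{2,1})) \leq d(\Sigma_4(C_{2,n})) \leq 2 .
\]
These correction terms are even integers, so both equal $2$. Since $C_{2,n}$ has Alexander polynomial $1$, we conclude that $\varphi(C_{2,n}) = 1$. Hence $\Con = \Z\,[C_{2,n}] \oplus \ker\varphi$.
\end{proof}

\end{document}
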